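\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Wbar}{\overline{W}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Full}{\mathsf{LieGpd}^{n}_{\mathsf{full}}}
\newcommand{\Lien}{\mathsf{Lie}_n\mathsf{Gpd}}
\newcommand{\Cech}{\check{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
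\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Maps}{Maps}

\title[Multiple Lie groupoids and higher stacks]{Multiple Lie groupoids and higher stacks: the codiagonal is an equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez, Krishna and Ronchi showed that the codiagonal $\Wbar$ carries bibundles and $(1,1)$-morphisms of full double Lie groupoids to anafunctors of Lie 2-groupoids and equivalences between them. We extend the codiagonal to full $n$-fold Lie groupoids and their anafunctors. We prove that it becomes an equivalence of $\infty$-categories once the hypercovers in the $n$ directions are inverted. In particular, every Lie $n$-groupoid is Morita equivalent to the codiagonal of a strict, finite-dimensional $n$-fold Lie groupoid.

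For $n=2$ we obtain the converse of their theorem. Every anafunctor between codiagonals is induced by a $(1,1)$-morphism, and every Morita equivalence is induced by a biprincipal one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie groupoid is a smooth presentation of a quotient space. A quotient of such a quotient can be presented in two ways. A double Lie groupoid has two strictly associative multiplications. A Lie 2-groupoid is a simplicial manifold with one multiplication, defined only up to 2-cells. Mehta and Tang \cite{MT} proved that the codiagonal $\Wbar$ of Artin and Mazur \cite{AM} turns the first presentation into the second, provided that the double groupoid is \emph{full}, meaning that its double source map is a surjective submersion.

\'Alvarez, Krishna and Ronchi \cite{AKR} extended this construction to the generalized morphisms of \cite{AGJ}. Horizontal and vertical bibundles become anafunctors. A $(1,1)$-morphism becomes a square of anafunctors whose two composites are equivalent \cite[Thms.~4.10 and 4.13]{AKR}.

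These results lead to three questions. Which Lie 2-groupoids and anafunctors arise in this way? Can a Morita equivalence between $\Wbar G$ and $\Wbar K$ always be seen on the double groupoids $G$ and $K$? And what happens with more than two directions?

We answer all three. For every $n\geq1$, the codiagonal takes full $n$-fold Lie groupoids to Lie $n$-groupoids, and full hypercovers in each direction to hypercovers (Theorem~\ref{thm:Wbar}). Our main result, Theorem~\ref{thm:main}, is that the induced functors
\begin{equation}\label{eq:main}
\Full[\cH^{-1}]\xrightarrow{\ \Wbar\ }\Lien[\cW^{-1}]\xrightarrow{\ |\cdot|\ }\St_n
\end{equation}
are equivalences of $\infty$-categories. Here $\cW$ is the class of weak equivalences and $\St_n$ consists of the differentiable $n$-stacks. The class $\cH$ contains only the full hypercovers in one direction at a time, so its definition does not involve $\Wbar$. The inverse of $\Wbar$ is induced by an explicit left adjoint. Moreover, every morphism in the localization is a composite of $n$ anafunctors, one in each direction.

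For $n=2$ we return to bibundles. Theorem~\ref{thm:converse} shows that every anafunctor from $\Wbar G$ to $\Wbar K$ is induced by a single $(1,1)$-morphism with opposite corners $G$ and $K$.

\smallskip
{\bf Earlier work.} The discrete counterpart of \eqref{eq:main} goes back to Loday's models of connected homotopy types, which are built from cubes of fibrations \cite{Lod}; see also \cite{BCD}. Cegarra, Heredia and Remedios \cite{CHR} proved that discrete full double groupoids and homotopy 2-types have equivalent homotopy categories. Blanc and Paoli \cite{BP} constructed a fundamental $n$-fold groupoid by means of the ordinal sum. Our left adjoint is a smooth version of these constructions. The cubes we use are analogues for stacks of the higher extensions of \cite{EGV}, and iterated \v{C}ech nerves of cubes appear in \cite{DIP}.

The second arrow in \eqref{eq:main} is not new in substance: see \cite{Pro} for $n=1$, \cite{Zhu} for the related correspondence with stacky groupoids, and \cite{Pri} for algebraic stacks. Our contribution concerns the first arrow. We show that the strict model is a manifold in every degree, that the directional hypercovers generate all weak equivalences, and that $(1,1)$-morphisms account for all anafunctors.

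\smallskip
{\bf Interpretation and outlook.} The proofs rest on one picture. A full double Lie groupoid amounts to a 2-stack $\cX$, two 1-stacks $\cG_h$ and $\cG_v$ covering it, and an atlas of $\cG_h\times_{\cX}\cG_v$. A horizontal Morita equivalence keeps $\cG_h$ and changes $\cG_v$, and a vertical one does the opposite. Any two presentations of $\cX$ are therefore two steps apart. The squares attached to Manin triples in \cite[\S6]{AKR} follow this pattern. We do not address symplectic structures and, as in \cite{AKR}, we assume fullness throughout.

\smallskip
{\bf Structure of the paper.} Section~\ref{sec:stacks} introduces atlas cubes and attaches one to each Lie $n$-groupoid. In \S\ref{sec:multiple} we identify atlas cubes with full $n$-fold Lie groupoids and compute their localization. The main theorem is proved in \S\ref{sec:Wbar} and applied to $(1,1)$-morphisms in \S\ref{sec:converse}.

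\section{Higher Lie groupoids and differentiable stacks}\label{sec:stacks}

Manifolds are Hausdorff and second countable, with finite-dimensional components whose dimensions may differ. We fix $n\geq1$ and write $N=\{1,\dots,n\}$ and $[m]=\{0,\dots,m\}$. Localizations are $\infty$-categorical.

For a simplicial manifold $X$ and a finite simplicial set $L$, let $X(L)$ be the sheaf $\hom(L,X)$. Recall that $X$ is a \textbf{Lie $n$-groupoid} if the maps $X_m\to X(\Lambda^m_k)$ are surjective submersions of manifolds for $m\geq1$ and diffeomorphisms for $m>n$. A morphism $X\to Y$ is a \textbf{hypercover} if
\[X_m\to Y_m\times_{Y(\partial\Delta^m)}X(\partial\Delta^m)\]
is a surjective submersion for $m<n$ and a diffeomorphism for $m=n$.

A \textbf{stack} is an object of the $\infty$-topos $\St$ of hypercomplete sheaves on manifolds. We use the following standard facts \cite[Ch.~6]{Lur}.
\begin{itemize}
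\item A groupoid object $Y_\bullet$ is the \v{C}ech nerve of the map $Y_0\to|Y_\bullet|$ to its colimit. This map is an effective epimorphism, and every effective epimorphism arises in this way from its \v{C}ech nerve.
\item Effective epimorphisms are the maps along which sections lift locally.
\item Stalks preserve colimits and finite limits, and they detect equivalences and effective epimorphisms.
\end{itemize}
We write $|Z|$ for the colimit in $\St$ of a simplicial or multisimplicial object $Z$. A morphism $f$ is a \textbf{weak equivalence} if $|f|$ is an equivalence, and $\cW$ denotes this class. For Lie $n$-groupoids these are the stalkwise weak equivalences of \cite{RZ}. They include the hypercovers and generate Morita equivalence; see \cite[\S2.2]{AKR}.

\subsection{Covers}

The following definition adapts Simpson's geometric stacks \cite{Sim}. Since manifolds lack fiber products, we prove the properties that we need.

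\begin{definition}
A \textbf{$(-1)$-cover} is an equivalence. For $k\geq0$, a map $\cA\to\cB$ is a \textbf{$k$-cover} if, for every map $U\to\cB$ from a manifold, there are a manifold $V$ and a $(k-1)$-cover $V\to U\times_{\cB}\cA$ such that $V\to U$ is a surjective submersion. A \textbf{cover} is a $k$-cover for some $k$, and an \textbf{atlas} is a cover whose source is a manifold.

A (differentiable) \textbf{$k$-stack} is a stack that receives a $(k-1)$-cover from a manifold. The $k$-stacks form a full subcategory $\St_k\subset\St$.
\end{definition}

Thus $0$-stacks are manifolds and $0$-covers are representable surjective submersions.

\begin{lemma}
Let $k\geq0$.
\begin{itemize}
\item[(C1)] Every $k$-cover is an effective epimorphism and a $(k+1)$-cover. The $k$-covers are closed under base change and composition.
\item[(C2)] If $f$ is a $(k-1)$-cover and $gf$ is a $k$-cover, then $g$ is a $k$-cover.
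\item[(C3)] A map is a $k$-cover if its base change along some effective epimorphism is one.
\item[(C4)] The source of a $k$-cover of a $k$-stack is a $k$-stack.
\item[(C5)] A cover from a $k$-stack to a $(k+1)$-stack is a $k$-cover.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses of (C1)--(C3) are stable under base change. So we may assume that the final target is a manifold $U$, and we need only produce $V$.

In (C1), everything except composition is immediate by induction. Given $k$-covers $\cA\to\cB\to U$, choose $V'\to\cB$ and then $V\to V'\times_{\cB}\cA$ as in the definition. The composite $V\to\cA$ is a $(k-1)$-cover by induction. For (C2), take the $(k-1)$-cover provided for $gf$ and compose it with $f$.

For (C3), choose a countable open cover $\{U_\alpha\}$ of $U$ over which the effective epimorphism has sections, and put $U'=\coprod U_\alpha$. Then $\cA\times_UU'\to U'$ is a $k$-cover. If $k\geq1$, compose the resulting $V\to\cA\times_UU'$ with the $0$-cover $\cA\times_UU'\to\cA$. If $k=0$, then $\cA$ is glued from the manifolds $\cA\times_UU_\alpha$ along open subsets. It is Hausdorff because these pieces and $U$ are.

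For (C4), take a $(k-1)$-cover $U\to\cB$ from a manifold and compose $V\to U\times_{\cB}\cA\to\cA$.

For (C5), note first that an $l$-cover $U'\to U$ between manifolds is a surjective submersion. Indeed $V\to U'$ is one by induction on $l$, and $V\to U$ is one by definition. Now let $\cA\to\cB$ be as in (C5). Choose a $(k-1)$-cover $V\to\cA$ and a $k$-cover $U\to\cB$ from manifolds, and put $\cP=V\times_{\cB}U$. Since $\cP\to V$ is a $k$-cover, there is a $(k-1)$-cover $V'\to\cP$ from a manifold. The map $V'\to U$ is a cover between manifolds, hence a $0$-cover. Therefore $\cP\to U$ is a $k$-cover by (C2), $V\to\cB$ is one by (C3), and $\cA\to\cB$ is one by (C2).
\end{proof}

\subsection{Atlas cubes}

Let $x\mapsto\cF^x$ be a contravariant functor from a finite poset to $\St$. For a downward closed subset $S$, let $\cF(S)$ be the limit over $S$. If $x$ is maximal in $S$, then $\cF(S)=\cF(S\setminus x)\times_{\cF(<x)}\cF^x$. Adding one element at a time gives the following principle. For a natural map $\cF\to\cE$ and downward closed subsets $S'\subset S$, the map
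\begin{equation}\label{eq:cells}
\cF(S)\longrightarrow\cE(S)\times_{\cE(S')}\cF(S')
\end{equation}
is a composite of base changes of the \textbf{relative matching maps}
\[\cF^x\to\cE^x\times_{\cE(<x)}\cF(<x),\qquad x\in S\setminus S'.\]
When $\cE$ is terminal we call these the \textbf{matching maps} of $\cF$.

We mostly apply this to the poset of faces of a finite simplicial complex. This poset always includes the empty face.

\begin{definition}
A diagram $\cF$ on a simplicial complex is \textbf{covering} if the matching map $\cF^\sigma\to\cF(\partial\sigma)$ is a cover for each face $\sigma\neq\emptyset$. It is an \textbf{atlas diagram} if, in addition, each $\cF^\sigma$ is an $(n-|\sigma|)$-stack, where $|\sigma|$ is the number of vertices. A \textbf{cube} is a diagram on the full simplex with vertex set $N$. We call $\cF^\emptyset$ the \textbf{base} of $\cF$.
\end{definition}

By \eqref{eq:cells}, all restriction maps between subcomplexes are covers when $\cF$ is covering. For $\emptyset\neq\tau\subset\sigma$, let $\partial_\tau\sigma$ be the union of the faces $\sigma\setminus j$ with $j\in\tau$.

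\begin{lemma}\label{lem:degree}
In an atlas cube, $\cF(\partial_\tau\sigma)$ is an $(n-|\sigma|+1)$-stack and $\cF^\sigma\to\cF(\partial_\tau\sigma)$ is an $(n-|\sigma|)$-cover.
\end{lemma}

\begin{proof}
The second claim follows from the first by (C5). We prove the first by induction on $|\tau|$, the case $|\tau|=1$ being part of the definition. If $\tau=\tau'\sqcup\{j\}$, then $\cF(\partial_\tau\sigma)\to\cF(\partial_{\tau'}\sigma)$ is a base change of $\cF^{\sigma\setminus j}\to\cF(\partial_{\tau'}(\sigma\setminus j))$. By induction it is an $(n-|\sigma|+1)$-cover of an $(n-|\sigma|+1)$-stack, and (C4) applies.
\end{proof}

Let $X$ be a Lie $n$-groupoid, augmented by $X_{-1}=|X|$. For a finite ordered set $\sigma$, put $\cX^\sigma=X_{|\sigma|-1}$.

\begin{proposition}\label{prop:cubeX}
The cube $(\cX^\sigma)_{\sigma\subset N}$ is an atlas cube with base $|X|$.
\end{proposition}

\begin{proof}
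It suffices to prove that $\mu_k\colon X_k\to\cX(\partial\Delta^k)$ is an $(n-k-1)$-cover for $0\leq k\leq n$. The case $k=0$ then shows that $|X|$ is an $n$-stack.

For a subcomplex $L$ of a simplex, separating the empty face from the others gives
\[\cX(L)=X(L)\times_{|X|^L}|X|.\]
In particular $\cX(L)=X(L)$ when $L$ is contractible.

We first work on a stalk, where $X$ is a Kan complex with unique horn fillers above dimension $n$. Write $\mathrm{Fill}(b)$ for the fiber over $b$ of the Kan fibration $\Maps(\Delta^k,X)\to\Maps(\partial\Delta^k,X)$. The formula above becomes
\[\cX(\partial\Delta^k)\simeq\coprod_{b\colon\partial\Delta^k\to X}\mathrm{Fill}(b),\]
and $\mu_k$ is the inclusion of the set of vertices. So $\mu_k$ is surjective on components. For $k=n$, the groups $\pi_i\mathrm{Fill}(b)\cong\pi_{n+i}X$ vanish for $i>0$. Two $n$-simplices that are homotopic relative to their boundary are equal, by uniqueness of fillers in dimension $n+1$. It follows that every $\mu_k$ is an effective epimorphism of stacks and that $\mu_n$ is an equivalence.

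We now use descending induction on $k<n$. The complex $\partial\Delta^{k+1}$ is the union of $\Lambda^{k+1}_0$ and a facet, which meet in $\partial\Delta^k$. Hence $\pi\colon\cX(\partial\Delta^{k+1})\to X(\Lambda^{k+1}_0)$ is the base change of $\mu_k$ along a map $\lambda\colon X(\Lambda^{k+1}_0)\to\cX(\partial\Delta^k)$. The composite $\pi\mu_{k+1}$ is the horn projection, a $0$-cover. So $\pi$ is an $(n-k-1)$-cover by (C2). Since $\lambda\pi\mu_{k+1}\simeq\mu_kd_0$ is an effective epimorphism, so is $\lambda$. Now (C3) completes the induction.
\end{proof}

\section{Multiple Lie groupoids}\label{sec:multiple}

For $p=(p_1,\dots,p_n)$, let $\Delta^p=\Delta^{p_1}\boxtimes\dots\boxtimes\Delta^{p_n}$ be the representable $n$-simplicial set. Given vertices $v_i\in[p_i]$, the \textbf{multihorn} is
\[\Lambda^p_v=\bigcup_{i\in N}\Delta^{p_1}\boxtimes\dots\boxtimes\Lambda^{p_i}_{v_i}\boxtimes\dots\boxtimes\Delta^{p_n},\qquad\text{where }\Lambda^0_0=\emptyset.\]
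Replacing $\Lambda^{p_j}_{v_j}$ by $\partial\Delta^{p_j}$ in the $j$-th term defines the \textbf{$j$-boundary} $\partial^p_{j,v}$.

\begin{definition}
A \textbf{full $n$-fold Lie groupoid} is an $n$-simplicial manifold $G$ which is the nerve of a Lie groupoid in each direction, and whose \textbf{corner maps} $G_p\to G(\Lambda^p_v)$ are $0$-covers for all $0\neq p\in\{0,1\}^n$. With $n$-simplicial maps as morphisms, these form the category $\Full$.
\end{definition}

By \eqref{eq:cells} and induction, the targets of the corner maps are manifolds. So the condition says that these maps are surjective submersions. Using the inversions, it is enough to check it for one choice of $v$, and the same holds in the next definition.

\begin{definition}
A morphism $G\to K$ in $\Full$ is a \textbf{full $j$-hypercover} if:
\begin{itemize}
\item it is fully faithful in direction $j$, that is, $G_1\cong K_1\times_{K_0\times K_0}(G_0\times G_0)$ in this direction, for all values of the other indices;
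\item the relative corner maps $G_p\to K_p\times_{K(\Lambda^p_v)}G(\Lambda^p_v)$ are $0$-covers for all $p\in\{0,1\}^n$ with $p_j=0$.
\end{itemize}
Let $\cH$ be the class of maps that are full $j$-hypercovers for some $j$. A span $G\leftarrow P\to K$ is a \textbf{$j$-anafunctor} if its left leg is a full $j$-hypercover, and a \textbf{$j$-Morita equivalence} if both legs are.
\end{definition}

For $n=2$ these are the full double Lie groupoids and the full horizontal and vertical hypercovers of \cite[\S3]{AKR}.

\begin{lemma}\label{lem:multihorn}
Let $G\in\Full$.
\begin{enumerate}
\item For $p\neq0$, the map $G_p\to G(\Lambda^p_v)$ is a $0$-cover. It is invertible if some $p_i\geq2$.
\item If $G\to K$ is a full $j$-hypercover, then $G_p\to K_p\times_{K(\partial^p_{j,v})}G(\partial^p_{j,v})$ is a $0$-cover for all $p$. It is invertible if $p_j\geq1$ or some $p_i\geq2$.
\end{enumerate}
\end{lemma}

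\begin{proof}
The nerve of a groupoid has unique fillers for horns of dimension at least $2$. A fully faithful functor has unique lifts against $\partial\Delta^m\subset\Delta^m$ for $m\geq1$. Both properties pass to limits in the other directions, which proves the invertibility claims. The remaining cases are the definitions.
\end{proof}

A simplex is obtained from any of its vertices by filling horns. So (2) shows that a full $j$-hypercover is a hypercover of Lie groupoids in direction $j$, for all values of the other indices. Thus $\cH\subset\cW$.

\subsection{From multiple groupoids to atlas cubes}

The functor $Y_\bullet\mapsto(Y_0\to|Y_\bullet|)$ is left adjoint to the \v{C}ech nerve. Let $Q_j$ denote this functor in direction $j$, and put $Q=Q_1\cdots Q_n$. Then $Q$ takes $n$-simplicial stacks to cubes. Explicitly, $Q(Z)^\sigma$ is obtained by setting the indices in $\sigma$ to zero and taking the colimit over the others. The base of $Q(Z)$ is $|Z|$.

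The right adjoint $\Cech$ of $Q$ is the iterated \v{C}ech nerve. To describe it, let $\Sigma_p$ be the join of the discrete sets $[p_1],\dots,[p_n]$, and give the vertices in $[p_i]$ the color $i$. A cube $\cF$ pulls back along the coloring to a diagram on $\Sigma_p$, and
\[(\Cech\cF)_p=\cF(\Sigma_p).\]

\begin{proposition}\label{prop:dictionary}
The adjunction $Q\dashv\Cech$ restricts to an equivalence between $\Full$ and the $\infty$-category of atlas cubes.
\end{proposition}

\begin{proof}
Let $\cF$ be an atlas cube. Order the facets $(a_1,\dots,a_n)$ of $\Sigma_p$ lexicographically. Each facet after the first meets the union of the earlier ones in a copy of $\partial_\tau N$, where $\tau=\{i:a_i>0\}$. By Lemma~\ref{lem:degree}, attaching it induces a $0$-cover. Since $\cF^N$ is a manifold, so is $\cF(\Sigma_p)$. For $0\ne p\in\{0,1\}^n$, attaching the last facet induces the corner map with $v=0$. Hence $\Cech\cF\in\Full$.

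Now allow $p_i=-1$, meaning that color $i$ is absent. In each direction, $\cF(\Sigma_p)$ is then the augmented \v{C}ech nerve of a restriction map. This map is a cover, so the augmented nerve is a colimit diagram. Thus the counit $Q\Cech\cF\to\cF$ is an equivalence.

Conversely, let $G\in\Full$. For $S\subset N$, let $Y$ be the result of applying to $G$ the functors $Q_i$ with $i\in S$. A \emph{test cube} of $Y$ is a cube obtained by selecting, in each remaining simplicial direction, one vertex map from some level $p\geq0$ to level $0$. We prove the following by induction on $|S|$.
\begin{itemize}
\item[(a)] Every test cube of $Y$ is covering.
\item[(b)] The values of $Y$ at $\sigma\subset S$ are $|S\setminus\sigma|$-stacks.
\item[(c)] $Y$ is a groupoid object in each remaining simplicial direction.
\end{itemize}
For $S=\emptyset$, (b) and (c) are clear. The matching maps in (a) are restrictions along external pushout-products of inclusions $\{v_i\}\subset\Delta^{p_i}$. These are built by filling multihorns, so Lemma~\ref{lem:multihorn} gives (a).

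For the inductive step, let $j\notin S$. Regard $Y$ as a groupoid object $Y_\bullet$ in direction $j$, with colimit $\bar Y$. Then $Q_jY=(Y_0\to\bar Y)$, and the \v{C}ech nerve of this map is $Y$.

(a) Select vertex maps in the other simplicial directions, so that $Y_1$, $Y_0$ and $\bar Y$ become $(n-1)$-cubes. Since $Y_1=Y_0\times_{\bar Y}Y_0$, the relative matching map of $Y_1\to Y_0$ at $\sigma$ is the base change of
\[Y_0^\sigma\to\bar Y^\sigma\times_{\bar Y(\partial\sigma)}Y_0(\partial\sigma)\]
along the effective epimorphism $Y_0^\sigma\to\bar Y^\sigma$. The former is a matching map of a test cube of $Y$. So the displayed map is a cover by (C3). It is the matching map of our test cube at $\sigma\cup j$. By \eqref{eq:cells}, the maps $Y_0^\sigma\to\bar Y^\sigma$ and $Y_0(\partial\sigma)\to\bar Y(\partial\sigma)$ are covers. For $\sigma\neq\emptyset$, the composite $Y_0^\sigma\to Y_0(\partial\sigma)\to\bar Y(\partial\sigma)$ is therefore a cover, and so is $\bar Y^\sigma\to\bar Y(\partial\sigma)$ by (C2).

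(b) Fix all indices except the $j$-th, and let $k=|S\setminus\sigma|$. The map $Y_1\to Y_0$ is a cover between $k$-stacks, hence a $k$-cover by (C5). Then $Y_0\to\bar Y$ is a $k$-cover by (C3), so $\bar Y$ is a $(k+1)$-stack.

(c) Consider another simplicial direction, written as a second subscript, and fix the remaining indices. Let $[p]=T\cup T'$ with $T\cap T'=\{v\}$. We must show that $\bar Y_p\to\bar Y_T\times_{\bar Y_v}\bar Y_{T'}$ is an equivalence. Both sides receive maps from $Y_{0,p}$, and these have the same \v{C}ech nerve $Y_{\bullet,p}=Y_{\bullet,T}\times_{Y_{\bullet,v}}Y_{\bullet,T'}$. So it suffices to show that
\[Y_{0,T}\times_{Y_{0,v}}Y_{0,T'}\longrightarrow\bar Y_T\times_{\bar Y_v}Y_{0,T'}\longrightarrow\bar Y_T\times_{\bar Y_v}\bar Y_{T'}\]
is an effective epimorphism. These two maps are base changes of $Y_{0,T}\to\bar Y_T\times_{\bar Y_v}Y_{0,v}$ and $Y_{0,T'}\to\bar Y_{T'}$. Both are restriction maps in test cubes of $Q_jY$, hence covers by (a).

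For $S=N$, (a) and (b) say that $QG$ is an atlas cube. The unit $G\to\Cech QG$ is an equivalence because it was one at each step.
\end{proof}

\subsection{Morita equivalences in one direction}

For $G\in\Full$, let $G/j$ be the face of $QG$ indexed by the subsets of $N\setminus j$. It describes the quotient of $G$ in direction $j$.

\begin{lemma}\label{lem:adjacent}
Every equivalence $G/j\simeq K/j$ is induced by a $j$-Morita equivalence $G\xleftarrow{a}P\xrightarrow{b}K$ with the following property. If $g\colon G\to R$ and $k\colon K\to R$ are morphisms in $\Full$ that induce homotopic maps $G/j\simeq K/j\to R/j$, then $ga\simeq kb$ in $\Full[\cH^{-1}]$.
\end{lemma}

\begin{proof}
Let $\cG=QG$ and $\cK=QK$. Put $\cB^\sigma=\cG^{\sigma\setminus j}\simeq\cK^{\sigma\setminus j}$ and $\cP=\cG\times_{\cB}\cK$. On faces not containing $j$, the cube $\cP$ agrees with $\cG$. If $j\in\sigma$, the matching map of $\cP$ at $\sigma$ is the fiber product over $\cB^\sigma$ of those of $\cG$ and $\cK$, so it is a cover. Also $\cP^\sigma$ is an $(n-|\sigma|)$-stack, by Lemma~\ref{lem:degree} and (C4). Hence $\cP$ is an atlas cube. Set $B=\Cech\cB$ and $P=\Cech\cP=G\times_BK$.

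In direction $j$, both $P$ and $G$ are \v{C}ech nerves over $B$. So the projection $a$ is fully faithful. Its relative corner maps are base changes of those of $K\to B$. To compute these, let $p\in\{0,1\}^n$ with $p_j=0$, let $v=0$, and put $\tau=\{i:p_i=1\}$. Then $B_p\times_{B(\Lambda^p_v)}K(\Lambda^p_v)=\cK(\Sigma')$, where $\Sigma'\subset\Sigma_p$ is the union of the faces without color $j$ and all facets except the last. The last facet meets $\Sigma'$ in $\partial_{\tau\cup j}N$, so $\cK(\Sigma_p)\to\cK(\Sigma')$ is a $0$-cover by Lemma~\ref{lem:degree}. Thus $a$ is a full $j$-hypercover, and so is $b$ by symmetry.

Apply the same construction to the identity of $R/j$. This gives two full $j$-hypercovers $a',b'\colon P'\to R$ with a common section, the diagonal. They are therefore homotopic in the localization. The pair $(g,k)$ induces a map $h\colon P\to P'$ with $a'h=ga$ and $b'h=kb$.
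\end{proof}

\begin{proposition}\label{prop:chain}
Let $G,K\in\Full$.
\begin{enumerate}
\item Every equivalence $\phi\colon|G|\to|K|$ is induced by a chain
\[G=G^0\xleftarrow{a_1}P^1\xrightarrow{b_1}G^1\xleftarrow{a_2}\cdots\xleftarrow{a_n}P^n\xrightarrow{b_n}G^n=K\]
in which $(a_j,b_j)$ is a $j$-Morita equivalence.
\item Every weak equivalence $w\colon G\to K$ is invertible in $\Full[\cH^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose we are given $\phi$ and morphisms $g\colon G\to R$ and $k\colon K\to R$ with $|k|\phi\simeq|g|$. For (1) we take $R$ to be a point. For (2) we take $\phi=|w|$, $R=K$, $g=w$ and $k=\mathrm{id}$.

Let $\Sigma$ be the simplicial complex with vertices $1,\dots,n,1',\dots,n'$ and facets
\[\sigma_j=\{1',\dots,j',j+1,\dots,n\},\qquad0\leq j\leq n.\]
Give $i$ and $i'$ the color $i$, and let $\cR$ be the pullback of $QR$ to $\Sigma$. The facets $\sigma_0$ and $\sigma_n$ share only the empty face. So $QG$ and $QK$ glue along $\phi$ to an atlas diagram $\cF$ on their union, with a map to $\cR$.

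We extend $\cF\to\cR$ over $\Sigma$ one face at a time. If it is defined on $\partial\sigma$, then an extension to $\sigma$ is the same as a map
\[\cF^\sigma\to\cF(\partial\sigma)\times_{\cR(\partial\sigma)}\cR^\sigma.\]
The target covers $\cF(\partial\sigma)$, which covers $|G|$. By (C4) the target has an atlas, and we choose this as $\cF^\sigma$. The result is an atlas diagram on $\Sigma$.

By Proposition~\ref{prop:dictionary}, restriction to $\sigma_j$ gives $G^j\in\Full$ and $r_j\colon G^j\to R$, with $r_0=g$ and $r_n=k$. The face $\sigma_{j-1}\cap\sigma_j$ has all colors except $j$, so $G^{j-1}/j\simeq G^j/j$ over $R/j$. Lemma~\ref{lem:adjacent} now gives the chain in (1), together with homotopies $r_{j-1}a_j\simeq r_jb_j$ in the localization. In case (2) the map $r_n$ is the identity. By descending induction every $r_j$ is invertible, including $r_0=w$.
\end{proof}

\subsection{Localization}

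\begin{lemma}\label{lem:resolution}
Let $(\cE_i)$ be a diagram of covering cubes whose bases are $n$-stacks, indexed by a finite poset $I$. There are a diagram of atlas cubes $(\cP_i)$ and a natural map $\cP_i\to\cE_i$ that is an equivalence on bases.
\end{lemma}

\begin{proof}
Reversing the order of $I$ if necessary, regard $\cE$ as a contravariant functor on pairs $x=(i,\sigma)$. We construct $\cP^x$ inductively so that all relative matching maps are covers. If $\sigma=\emptyset$, put $\cP^x=\cE^x$. Otherwise $\cE^x\times_{\cE(<x)}\cP(<x)$ covers $\cE^x$ by \eqref{eq:cells}. It therefore has an atlas, which we take as $\cP^x$.

Apply \eqref{eq:cells} with $S=\{y\leq(i,\sigma)\}$ and $S'=\{(i',\sigma'):i'\leq i,\ \sigma'\subsetneq\sigma\}$. This shows that $\cP_i^\sigma\to\cE_i^\sigma\times_{\cE_i(\partial\sigma)}\cP_i(\partial\sigma)$ is a cover. Since $\cE_i$ is covering, so is $\cP_i$. All its vertices other than the base are manifolds, so it is an atlas cube.
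\end{proof}

We use a theorem of Mazel-Gee \cite[\S3]{MG}. For a relative $\infty$-category $(\mathsf C,\cW)$, let $\Fun([m],\mathsf C)^{\cW}$ be the category of chains of length $m$ and natural weak equivalences. The classifying spaces of these categories form a simplicial space. The theorem says that the complete Segal space it generates is that of $\mathsf C[\cW^{-1}]$.

Consequently, a functor $\mathsf C\to\mathsf D$ that inverts $\cW$ is a localization at $\cW$ whenever the fibers of all the maps
\begin{equation}\label{eq:rezk}
\Fun([m],\mathsf C)^{\cW}\to\Fun([m],\mathsf D)^{\simeq}
\end{equation}
are weakly contractible. Indeed, the target is an $\infty$-groupoid, so the map is then an equivalence on classifying spaces. A similar criterion appears in \cite{Hin}.

\begin{proposition}\label{prop:localization}
The functor $G\mapsto|G|$ induces equivalences
\[\Full[\cH^{-1}]\simeq\Full[\cW^{-1}]\simeq\St_n.\]
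\end{proposition}

\begin{proof}
The first equivalence follows from $\cH\subset\cW$ and Proposition~\ref{prop:chain}(2). For the second, fix a chain $s\colon[m]\to\St_n$. By Proposition~\ref{prop:dictionary}, the fiber $\mathsf A$ of \eqref{eq:rezk} over $s$ is the category of chains of atlas cubes with base $s$. Applying Lemma~\ref{lem:resolution} to the constant cubes on $s$ gives an object $\cG\in\mathsf A$.

Let $i\mapsto\cE_i$ be a functor from a finite poset $I$ to $\mathsf A$. The fiber products $\cE_i\times_s\cG$ form a diagram of covering cubes indexed by $I\times[m]$. Lemma~\ref{lem:resolution} gives natural transformations $\cE_i\leftarrow\cP_i\to\cG$ in $\mathsf A$, so the functor is null-homotopic. After subdivision, every map from a sphere to the classifying space of $\mathsf A$ is represented by a functor from a finite poset. Hence $\mathsf A$ is weakly contractible.
\end{proof}

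\section{From multiple Lie groupoids to Lie \texorpdfstring{$n$}{n}-groupoids}\label{sec:Wbar}

\begin{definition}
The \textbf{total d\'ecalage} $\Dec$ is restriction along the $n$-fold ordinal sum, so that $(\Dec X)_p=X_{p_1+\dots+p_n+n-1}$. The \textbf{codiagonal} $\Wbar$ is its right adjoint, from $n$-simplicial sheaves to simplicial sheaves. Thus $(\Wbar G)(L)=G(\Dec L)$.
\end{definition}

For $n=2$ this is the functor of \cite{AKR}, with the vertical direction listed first. In that case the next theorem is \cite[Thm.~4.5]{MT} together with \cite[Lemmas~4.5 and 4.6]{AKR}.

\begin{theorem}\label{thm:Wbar}
The codiagonal takes full $n$-fold Lie groupoids to Lie $n$-groupoids, and full $j$-hypercovers to hypercovers.
\end{theorem}

\begin{proof}
The nondegenerate cells of $\Dec\Delta^m$ are the tuples $T=(T_1,\dots,T_n)$ of nonempty subsets of $[m]$ with $\max T_i\leq\min T_{i+1}$. Faces are obtained by deleting elements. Each sequence $c=(0=c_0\leq c_1\leq\dots\leq c_n=m)$ gives a cell $S(c)$ with $S_i=[c_{i-1},c_i]$. It spans a copy of $\Delta^p$ with $\sum p_i=m$.

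\emph{Horns.} Let $m\geq1$ and $k\in[m]$. Call $T$ \emph{new} if it is not in $\Dec\Lambda^m_k$, that is, if $\bigcup T_i\supset[m]\setminus k$. Given $c$, let $v_i$ be the point of $S_i$ nearest to $k$. The \emph{block} of $c$ consists of the cells $T$ with $S_i\setminus v_i\subset T_i\subset S_i$ for all $i$. These are the faces of $S(c)$ outside the multihorn $\Lambda^p_v$. We claim that $T$ lies in the block of $c$ if and only if
\begin{equation}\label{eq:block}
\begin{gathered}
T\text{ is new, and for }0<i<n,\\
c_i\text{ is the point of }[\max T_i,\min T_{i+1}]\text{ nearest to }k.
\end{gathered}
\end{equation}

Suppose $T$ is in the block. Then $c_i<k$ implies $\min T_{i+1}=c_i$, and $c_i>k$ implies $\max T_i=c_i$. Moreover $T_i$ contains every interior point of $S_i$ other than $k$. This gives \eqref{eq:block}.

Conversely, assume \eqref{eq:block}. Then $T_i\subset S_i$. Let $x\in S_i\setminus T_i$; we must show that $x=v_i$. This is clear if $x=k$, so by symmetry assume $x<k$. Then $x\in T_l$ for some $l\neq i$. If $l<i$, then $x=c_{i-1}<k$, so $x=\min T_i$ by \eqref{eq:block}, a contradiction. Hence $l>i$, and $x=c_i=v_i$. This proves the claim, so the blocks partition the new cells.

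Now delete an element $x\neq v_i$ from $S_i$, and suppose that the resulting face of $S(c)$ is new. Then $x\neq k$, so $x$ is an endpoint shared with another $S_l$. Either $x=c_{i-1}<k$ or $x=c_i>k$. By \eqref{eq:block}, the face lies in the block obtained by moving this entry of $c$ one step towards $k$.

We may therefore attach the cells $S(c)$ to $\Dec\Lambda^m_k$ in order of increasing $\sum|c_i-k|$, and each is attached along a multihorn. By Lemma~\ref{lem:multihorn}(1), the map $(\Wbar G)_m\to(\Wbar G)(\Lambda^m_k)$ is a $0$-cover. If $m>n$, then every $S(c)$ has some $p_i\geq2$, so the map is invertible. Finally, $(\Wbar G)_0=G_0$, and $\Lambda^m_k$ is built from a vertex by filling horns of lower dimension. By induction, all these sheaves are manifolds.

\emph{Boundaries.} Let $G\to K$ be a full $j$-hypercover and let $m\geq0$. Now call $T$ new if it is not in $\Dec\partial\Delta^m$, that is, if $\bigcup T_i=[m]$. Put $v_i=c_i$ for $i<j$ and $v_i=c_{i-1}$ for $i>j$. The block of $c$ now consists of the faces of $S(c)$ outside $\partial^p_{j,v}$. These satisfy $T_j=S_j$ and $T_i\supset S_i\setminus v_i$ for $i\neq j$. Such a cell is new, and it determines $c$ by
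\[c_{i-1}=\min T_i\quad(i\leq j),\qquad c_i=\max T_i\quad(i\geq j).\]
Conversely, in a new cell each $T_i$ is an interval and $\min T_{i+1}-\max T_i\leq1$. So the cell lies in the block given by these formulas.

A new codimension-one face of $S(c)$ in $\partial^p_{j,v}$ is obtained by deleting $c_{i-1}$ from $S_i$ with $i\leq j$, or $c_i$ from $S_i$ with $i\geq j$. In both cases its block has a smaller value of $\sum_{i\geq j}c_i-\sum_{i<j}c_i$. Attaching the cells $S(c)$ in increasing order of this quantity and using Lemma~\ref{lem:multihorn}(2), we find that
\[(\Wbar G)_m\to(\Wbar K)_m\times_{(\Wbar K)(\partial\Delta^m)}(\Wbar G)(\partial\Delta^m)\]
is a $0$-cover. Its target is a manifold by \eqref{eq:cells} and induction on $m$. If $m\geq n$, then every $S(c)$ has $p_j\geq1$ or some $p_i\geq2$, so the map is invertible.
\end{proof}

An \textbf{$n$-fold anafunctor} is a commutative diagram of shape $(\bullet\leftarrow\bullet\to\bullet)^n$. In $\Full$ we require its spans in direction $j$ to be $j$-anafunctors. In $\Lien$ we require all its spans to be anafunctors, that is, to have a hypercover as left leg. The following extends \cite[Thms.~4.10 and 4.13]{AKR} from squares to cubes, by the argument used there.

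\begin{corollary}
The codiagonal takes $n$-fold anafunctors in $\Full$ to $n$-fold anafunctors in $\Lien$. The $n!$ composites along edges from the initial to the final corner are all equivalent.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:Wbar}. The center of the diagram maps to the apex of each composite, compatibly with the maps to the two corners. The center and the apex are both hypercovers of the initial corner, so this map is a weak equivalence.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item The functor $\Wbar\colon\Full\to\Lien$ has a left adjoint $\Pi=\Cech Q\Dec$. The unit $X\to\Wbar\Pi X$ and the counit $\Pi\Wbar G\to G$ are weak equivalences.
\item The functors $\Wbar$ and $|\cdot|$ induce equivalences of $\infty$-categories
\[\Full[\cH^{-1}]\simeq\Lien[\cW^{-1}]\simeq\St_n.\]
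\item Every morphism $\Wbar G\to\Wbar K$ in $\Lien[\cW^{-1}]$ is the image of a composite of $n$ spans, the $j$-th of which is a $j$-anafunctor. If the morphism is invertible, then the $j$-th span can be chosen to be a $j$-Morita equivalence for every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cegarra and Remedios proved that the natural map $\operatorname{diag}Z\to\Wbar Z$, for a bisimplicial set $Z$, and the unit $L\to\Wbar\Dec L$, for a simplicial set $L$ and $n=2$, are weak homotopy equivalences \cite[Thm.~1.1 and Prop.~7.1]{CR}. The ordinal sum is associative, so the $n$-fold adjunction is an iterate of the binary one. Applying their results to sections over each manifold gives natural equivalences
\begin{equation}\label{eq:CR}
|Z|\simeq|\Wbar Z|,\qquad|X|\xrightarrow{\ \simeq\ }|\Wbar\Dec X|
\end{equation}
for $n$-simplicial sheaves $Z$ and simplicial sheaves $X$. In particular $\Wbar$ preserves and reflects weak equivalences.

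(1) Let $X$ be a Lie $n$-groupoid. The augmentation $X_{-1}=|X|$ extends $\Dec X$ to all indices $p_i\geq-1$. This extension is a colimit diagram in each direction. If all other indices are $-1$, this is the definition of $|X|$, and otherwise there is an extra degeneracy. Hence $Q\Dec X$ is the atlas cube of Proposition~\ref{prop:cubeX}. By Proposition~\ref{prop:dictionary}, we have $\Pi X\in\Full$ and
\[\hom(\Pi X,G)\simeq\Maps(Q\Dec X,QG)\simeq\hom(\Dec X,G)=\hom(X,\Wbar G).\]

The unit is the composite of $X\to\Wbar\Dec X$ with $\Wbar u$, where $u\colon\Dec X\to\Cech Q\Dec X$ is the unit of $Q\dashv\Cech$. The counit of $Q\dashv\Cech$ is an equivalence on atlas cubes, so $Qu$ is an equivalence by the triangle identity. In particular $|u|$ is an equivalence. By \eqref{eq:CR}, the map $X\to\Wbar\Pi X$ is a weak equivalence. The triangle identity for $\Pi\dashv\Wbar$ then shows that $\Wbar$ of the counit is a weak equivalence, and hence so is the counit.

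(2) By (1), $\Pi$ preserves weak equivalences, and $\Pi$ and $\Wbar$ induce inverse equivalences between the localizations at $\cW$. Combine this with Proposition~\ref{prop:localization} and \eqref{eq:CR}.

(3) By (2), the morphism corresponds to a map $\phi\colon|G|\to|K|$. The invertible case is Proposition~\ref{prop:chain}(1). In general, apply Lemma~\ref{lem:resolution} to the covering cube $|G|\times_{|K|}QK$. This gives $E\in\Full$, an equivalence $|G|\simeq|E|$, and a morphism $f\colon E\to K$ inducing $\phi$. Take the chain from $G$ to $E$ given by Proposition~\ref{prop:chain}(1), and compose its last leg with $f$.
\end{proof}

\begin{example}
Let $X$ be a Lie 2-groupoid. The objects of $\Pi X$ are the edges of $X$, and its side groupoids are the submersion groupoids of $d_0,d_1\colon X_1\to X_0$. The complex $\Sigma_{(1,1)}$ is a quadrilateral. A square of $\Pi X$ is such a quadrilateral of edges in $X$ together with a 2-cell filling it.

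If $X_0$ is a point, both side groupoids are pair groupoids. So every Lie 2-group, strict or not, is Morita equivalent to the codiagonal of a full double Lie groupoid with pair groupoids as sides. This applies to the finite-dimensional string 2-group of \cite{SP}, viewed simplicially as in \cite{Zhu}.
\end{example}

\begin{remark}
No direction can be omitted from $\cH$ or from part (3). The functor $G\mapsto Q(G)^{\{j\}}$ inverts all full $i$-hypercovers with $i\neq j$. Let $G$ be the pair groupoid of two points in direction $j$, constant in the other directions. Then $G$ is weakly equivalent to a point, but $Q(G)^{\{j\}}$ has two elements. Similarly, let $K$ be the submersion groupoid, in direction $j$, of a surjective submersion $U\to M$ without a section. Then $Q(K)^{\{j\}}=U$, so the equivalence $M\to|K|$ is not induced by any composite of $i$-anafunctors with $i\neq j$.
\end{remark}

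\section{Anafunctors as \texorpdfstring{$(1,1)$}{(1,1)}-morphisms}\label{sec:converse}

From now on $n=2$. We follow the notation of \cite[\S3]{AKR}, so the first index is horizontal. A \textbf{horizontal morphism} from $G$ to $J$ is a Lie groupoid $A_1\rightrightarrows A_0$ such that each $A_q$ is a left-principal bibundle from $G_{\bullet q}$ to $J_{\bullet q}$, and the moment maps and actions are groupoid morphisms. \textbf{Vertical morphisms} are defined symmetrically. A \textbf{$(1,1)$-morphism} consists of:
\begin{itemize}
\item horizontal morphisms $A\colon G\dashrightarrow J$ and $D\colon H\dashrightarrow K$;
\item vertical morphisms $C\colon G\dashrightarrow H$ and $B\colon J\dashrightarrow K$;
\item a manifold $\Omega$ which is a left-principal bibundle both from $C$ to $B$ and from $A$ to $D$, such that the horizontal and vertical actions satisfy the interchange laws.
\end{itemize}
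We call it \textbf{biprincipal} if all these bibundles are. Taking biaction groupoids and applying $\Wbar$ turns the four sides into anafunctors \cite[Thms.~4.8 and 4.9]{AKR}. Their composites are two anafunctors from $\Wbar G$ to $\Wbar K$.

\begin{theorem}\label{thm:converse}
Let $G$ and $K$ be full double Lie groupoids, and let $\phi\colon\Wbar G\to\Wbar K$ be a morphism in $\mathsf{Lie}_2\mathsf{Gpd}[\cW^{-1}]$, for instance an anafunctor. There is a $(1,1)$-morphism with full corners $G,H,J,K$ both of whose composite anafunctors represent $\phi$. The sides $A$ and $C$ can be chosen biprincipal. If $\phi$ is invertible, the whole $(1,1)$-morphism can be chosen biprincipal.
\end{theorem}

\begin{proof}
\emph{Bibundles from zigzags.} Let $\mathsf I$ be the poset $b\to\bar b\leftarrow\bar a\leftarrow a$, and let $Z\colon\mathsf I\to\St$ be a functor. For $r,s\geq1$, let $Z[a^r]$ be the $r$-fold fiber product of $Z_a$ over $Z_{\bar a}$, define $Z[b^s]$ likewise, and put
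\[Z[b^sa^r]=Z[b^s]\times_{Z_{\bar b}}Z[a^r].\]
This defines $Z[V]$ for nonempty finite sets $V$ colored by $\{a,b\}$. It is natural in $Z$ and contravariant in color-preserving maps of $V$. We can build $V$ from one element, chosen of color $a$ if possible, by adding elements one at a time. Adding an element of color $x$ gives
\begin{equation}\label{eq:letter}
Z[Vx]=Z[V]\times_{Z_{\bar x}}Z_x.
\end{equation}

Call $Z$ \emph{smooth} if $Z_a\to Z_{\bar a}$ and $Z_b\to Z_{\bar b}$ are $0$-covers from manifolds. In that case every $Z[V]$ is a manifold, and $Z[aa]$ and $Z[bb]$ are Lie groupoids. The manifold $Z[ba]=Z_b\times_{Z_{\bar b}}Z_a$ is the usual left-principal bibundle of the map $Z_{\bar a}\to Z_{\bar b}$, and it is biprincipal if this map is an equivalence. Its actions are restriction maps $Z[bba]\to Z[ba]$ and $Z[baa]\to Z[ba]$. Its biaction groupoid is $Z[bbaa]\rightrightarrows Z[ba]$, which is the \v{C}ech groupoid of the cover $Z[ba]\to Z_{\bar a}$.

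\emph{The four corners.} By Theorem~\ref{thm:main}, we may regard $\phi$ as a map from $\cX=|G|$ to $\cY=|K|$. Write $\cG_h=|G_{\bullet0}|$ and $\cG_v=|G_{0\bullet}|$, and similarly for $K$. By (C4) we can choose atlases
\begin{align*}
U_h&\to\cX\times_{\cY}\cK_h,&H_{00}&\to U_h\times_{\cX}\cG_v,\\
U_v&\to\cX\times_{\cY}\cK_v,&J_{00}&\to\cG_h\times_{\cX}U_v.
\end{align*}
If $\phi$ is invertible, take instead $U_h=\cK_h$ and $U_v=\cK_v$, mapped to $\cX$ by means of $\phi^{-1}$, and choose $H_{00}$ and $J_{00}$ as before. We obtain the diagram
\[\begin{tikzcd}[sep=scriptsize]
K_{00}\arrow[r]\arrow[d]&\cK_h\arrow[d]&U_h\arrow[l]\arrow[d]&H_{00}\arrow[l]\arrow[d]\\
\cK_v\arrow[r]&\cY&\cX\arrow[l,"\phi"']&\cG_v\arrow[l]\\
U_v\arrow[r]\arrow[u]&\cX\arrow[u,"\phi"]&\cX\arrow[l,equal]\arrow[u,equal]&\cG_v\arrow[l]\arrow[u,equal]\\
J_{00}\arrow[r]\arrow[u]&\cG_h\arrow[u]&\cG_h\arrow[l,equal]\arrow[u]&G_{00}\arrow[l]\arrow[u]
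\end{tikzcd}\]
Since $\mathsf I$ has no composable nonidentity arrows, these nine squares define a functor $F\colon\mathsf I\times\mathsf I\to\St$ without further coherence data. Its first variable runs horizontally. The four corner squares are atlas squares. By Proposition~\ref{prop:dictionary}, they correspond to $G$, $K$ and two further full double Lie groupoids $H$ and $J$.

\emph{The sides and the center.} We claim that $y\mapsto F[V,y]$ is smooth for every $V$. Let $y\in\{a,b\}$. The row $F(-,y)$ is smooth by Lemma~\ref{lem:degree}, so $F[V,y]$ is a manifold. By \eqref{eq:letter}, the map $F[V,y]\to F[V,\bar y]$ is a composite of base changes of maps of the form
\[F(x,y)\to F(x,\bar y)\qquad\text{and}\qquad F(x,y)\to F(\bar x,y)\times_{F(\bar x,\bar y)}F(x,\bar y),\]
with $x\in\{a,b\}$. These are $0$-covers by Lemma~\ref{lem:degree}, which proves the claim. Symmetrically, $x\mapsto F[x,V']$ is smooth for every $V'$. Now put
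\begin{align*}
A_q&=F[ba,a^{q+1}],&D_q&=F[ba,b^{q+1}],&\Omega&=F[ba,ba],\\
C_p&=F[a^{p+1},ba],&B_p&=F[b^{p+1},ba].
\end{align*}
Apply the first step in the horizontal variable. The choices $V'=a^{q+1}$ and $V'=b^{q+1}$ make $A_q$ and $D_q$ the required bibundles. The choice $V'=ba$ shows that $C$ and $B$ are Lie groupoids and that $\Omega$ is a left-principal bibundle from $C$ to $B$. The vertical variable gives the symmetric statements.

The horizontal structure maps are natural in $V'$, so they commute with the vertical ones. Hence the moment maps and actions are groupoid morphisms, and the interchange laws hold. We have constructed a $(1,1)$-morphism.

\emph{The induced map.} Take the horizontal colimit of the biaction span of $A$. In level $q$ we obtain the map $F[\bar a,a^{q+1}]\to F[\bar b,a^{q+1}]$. The colimit over $q$ is $F(\bar a,\bar a)\to F(\bar b,\bar a)$, the identity of $\cX$. In the same way $C$ induces the identity, while $B$ and $D$ induce $\phi$. By Theorem~\ref{thm:main}(2), both composite anafunctors represent $\phi$.

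Finally, the equalities in the diagram show that $A$ and $C$ are biprincipal. If $\phi$ is invertible, all the maps $F(\bar a,y)\to F(\bar b,y)$ and $F(x,\bar a)\to F(x,\bar b)$ are equivalences, so all the bibundles are biprincipal.
\end{proof}

\begin{corollary}
For full double Lie groupoids $G$ and $K$, the following are equivalent.
\begin{enumerate}
\item The Lie 2-groupoids $\Wbar G$ and $\Wbar K$ are Morita equivalent.
\item There is a full double Lie groupoid that is horizontally Morita equivalent to $G$ and vertically Morita equivalent to $K$.
\item $G$ and $K$ are opposite corners of a biprincipal $(1,1)$-morphism of full double Lie groupoids.
\end{enumerate}
\end{corollary}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:chain} and Theorem~\ref{thm:Wbar}. Theorem~\ref{thm:converse} shows that (1) implies (3). For the converse, apply \cite[Thms.~4.8 and 4.9]{AKR} to $A$, $B$ and their inverses.
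\end{proof}

\begin{thebibliography}{AKR26}

\bibitem[AGJ24]{AGJ} D. \'Alvarez, M. Gualtieri and Y. Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv:2407.00831.

\bibitem[AKR26]{AKR} D. \'Alvarez, K. Krishna and S. Ronchi, \emph{Morphisms of double Lie groupoids: a simplicial approach}, arXiv:2609.32553.

\bibitem[AM66]{AM} M. Artin and B. Mazur, \emph{On the van Kampen theorem}, Topology 5 (1966).

\bibitem[BP14]{BP} D. Blanc and S. Paoli, \emph{Segal-type algebraic models of $n$-types}, Algebr. Geom. Topol. 14 (2014), arXiv:1204.5101.

\bibitem[BCD93]{BCD} M. Bullejos, A. M. Cegarra and J. Duskin, \emph{On $\mathrm{cat}^n$-groups and homotopy types}, J. Pure Appl. Algebra 86 (1993).

\bibitem[CHR12]{CHR} A. M. Cegarra, B. A. Heredia and J. Remedios, \emph{Double groupoids and homotopy 2-types}, Appl. Categ. Structures 20 (2012), arXiv:1003.3820.

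\bibitem[CR05]{CR} A. M. Cegarra and J. Remedios, \emph{The relationship between the diagonal and the bar constructions on a bisimplicial set}, Topology Appl. 153 (2005).

\bibitem[DIP03]{DIP} G. Donadze, N. Inassaridze and T. Porter, \emph{$N$-fold \v{C}ech derived functors and generalised Hopf type formulas}, arXiv:math/0303050.

\bibitem[EGV12]{EGV} T. Everaert, J. Goedecke and T. Van der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, arXiv:1206.2946.

\bibitem[Hin16]{Hin} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016).

\bibitem[Lod82]{Lod} J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra 24 (1982).

\bibitem[Lur09]{Lur} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem[MG19]{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019), arXiv:1510.03150.

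\bibitem[MT11]{MT} R. A. Mehta and X. Tang, \emph{From double Lie groupoids to local Lie 2-groupoids}, Bull. Braz. Math. Soc. 42 (2011), arXiv:1012.4103.

\bibitem[Pri13]{Pri} J. P. Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. 238 (2013), arXiv:0905.4044.

\bibitem[Pro96]{Pro} D. Pronk, \emph{Etendues and stacks as bicategories of fractions}, Compositio Math. 102 (1996).

\bibitem[RZ20]{RZ} C. L. Rogers and C. Zhu, \emph{On the homotopy theory for Lie $\infty$-groupoids, with an application to integrating $L_\infty$-algebras}, Algebr. Geom. Topol. 20 (2020), 1127--1219.

\bibitem[SP11]{SP} C. Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, Geom. Topol. 15 (2011).

\bibitem[Sim96]{Sim} C. Simpson, \emph{Algebraic (geometric) $n$-stacks}, arXiv:alg-geom/9609014.

\bibitem[Zhu09]{Zhu} C. Zhu, \emph{$n$-groupoids and stacky groupoids}, Int. Math. Res. Not. (2009), arXiv:0801.2057.

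\end{thebibliography}

\end{document}
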